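# Correlations and the Locality of the Deutsch-Hayden Transformation in Everett Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The argument that Everett quantum field theory is local relies on a transformation to the Deutsch-Hayden picture. This has been shown to be local for separated wavepackets, with the help of fictitious fields [M. A. Rubin, *Found. Phys.* **41**, 1236–1262 (2011)]. We determine which $N$-particle states of nonrelativistic Fermi or Bose fields admit such a transformation. A transformation of range $R$ excludes correlations beyond $2R$. Conversely, every state with no correlations beyond $r$ has a transformation of range $O(\sqrt N\,r)$, which uses no fictitious fields and is fixed at each point by the state nearby. In two or more dimensions the factor $\sqrt N$ is optimal, even if fictitious fields and a constant error are allowed. Approximate versions hold when the correlations are merely small. In the Einstein-Podolsky-Rosen-Bohm experiment the fictitious fields can be dropped at the initial time, and no local transformation to the vacuum exists once the particles have separated.

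## 1 Introduction

### 1.1 The Everett interpretation and the locality of initial conditions

In Everett quantum theory [1] there is no collapse, and Heisenberg-picture fields obey local equations of motion. One nonlocal object remains: the state vector, which describes all of space at once. Deutsch and Hayden [2] dispose of it by a unitary transformation that replaces it with a standard state and moves the initial conditions into the operators. For recent accounts see [3, 4].

This establishes locality only if the transformation is itself local. The transformed field in Alice's laboratory should involve neither the fields in Bob's laboratory nor the initial conditions there.

### 1.2 The Deutsch-Hayden transformation in field theory

Rubin carried the construction over to nonrelativistic fermionic fields, with the vacuum as standard state [5]. In [6] he introduced fictitious, or auxiliary, fields. With these he obtained an effectively local transformation for the initial state of the Einstein-Podolsky-Rosen-Bohm (EPRB) experiment, which consists of separated wavepackets that are not entangled with one another. He has since treated a state of three identical fermions [7], and has made the EPRB calculation nonperturbative [8]. The latter work still rests on the transformation of [6].

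Two questions were left open.

- Can a local transformation be carried out at later times, when distant wavepackets are entangled? In [6, Sec. 5] it is suspected that it can, and it is noted that a negative answer would tie locality to initial conditions.
- Are auxiliary fields necessary? None of the constructions without them examined in [7, Appendix B] is effectively local, but the possibility is not excluded there.

### 1.3 Aims of the present paper

We replace the construction for particular states by a criterion for all $N$-particle states. Let $\xi$ be the distance beyond which the correlations of a state vanish, and let $R_{\min}$ be the infimum of the ranges of its Deutsch-Hayden transformations. The main result is

$$\tfrac12\,\xi\;\le\;R_{\min}\;\le\;c\,\sqrt N\,\xi , \tag{1}$$

where $c$ depends only on the dimension $d$ of space. The upper bound needs no auxiliary fields, and for $d\ge2$ its dependence on $N$ cannot be improved. The states covered may be entangled along networks of any shape. Both questions above receive the answer no.

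Several ingredients come from elsewhere.

- The lower bound in (1) is a light-cone argument of the type used in [9].
- Bravyi and Vyalyi [10] and Hastings [11] construct ground states of commuting Hamiltonians on graph-like complexes by shallow circuits. We follow that strategy, but assume only the absence of correlations, and must handle infinite-dimensional fermionic algebras.
- Our Lemma 2 uses the support-algebra technique of [12, 13]. States of the form it produces are called polygon states in [14] when the graph is a ring.
- Our Lemma 1 is a discrete, locally determined analogue of the bounds on Urysohn width in [15, 16].
- Section 3.6 adapts state preparation by local recovery maps [17–19].
- The example showing optimality is Kitaev's toric code [20], analyzed with string operators as in [21].

To our knowledge the upper bound in (1), and with it the sharp $\sqrt N$ law, is new.

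### 1.4 Organization of the paper

Section 2 defines the locality conditions and states the results. Section 3 constructs the transformations, and Section 4 shows what no transformation can do. Section 5 treats the EPRB experiment. Section 6 contains a summary and discussion.

## 2 Fields, locality conditions and results

### 2.1 Fields and gates

Space is $\mathbb R^d$ with the maximum norm, and $X^R$ is the set of points within distance $R$ of a Borel region $X$. There are finitely many field components $\phi_i(x)$, each bosonic or fermionic. In [6] all are fermionic, and $i$ stands for species, spin and state of awareness. The letter $c$ denotes constants that depend only on $d$.

Let $\mathcal F_X$ be the Fock space of the modes in $X$. The fields in $X$ generate a von Neumann algebra $\mathcal A(X)$, isomorphic to the algebra of all bounded operators on $\mathcal F_X$. An *$N$-particle state* $\psi$ is a unit vector with exactly $N\ge1$ particles and a definite fermion number $N_F$. Its restriction to $X$ is $\rho_X$, and $\langle A\rangle=\langle\psi|A|\psi\rangle$.

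Vectors and operators that are even or odd under $P=(-1)^{N_F}$ are called *homogeneous*. Homogeneous operators *supercommute* if they anticommute when both are odd and commute otherwise. The operators that supercommute with $\mathcal A(X)$ form $\mathcal A(X^c)$. All tensor products are graded, and "factor" means a type I factor invariant under the grading.

A *gate* on $X$ is a homogeneous unitary that commutes with all of $\mathcal A(X^c)$. Every homogeneous unitary $u\in\mathcal A(X)$ gives a gate with the same action on $\mathcal A(X)$. The gate is $u$ if $u$ is even, and $uP_{X^c}$ if $u$ is odd, where $P_{X^c}$ is the parity outside $X$.

We use three standard facts.

**F1.** Mutually supercommuting factors that generate a factor are tensor factors of it. The elements supercommuting with some of them are generated by the others. (A Jordan-Wigner transformation reduces this to the commuting case.)

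**F2.** Let $X$ have positive volume. A homogeneous unitary between two graded subspaces of $\mathcal F_X$ of bounded particle number extends to a homogeneous unitary of $\mathcal F_X$. Indeed, both complements are infinite-dimensional in each parity that occurs.

**F3.** Two homogeneous purifications of one state, each of full rank on its purifying space, are related by a homogeneous unitary between those spaces. More generally, let two homogeneous unit vectors of bounded particle number have restrictions $\rho$ and $\sigma$ to the complement of some fields in some region. Then a gate on those fields brings one vector within $\|\rho-\sigma\|_1^{1/2}$ of the other, and the gate can be taken even if the parities agree. This is Uhlmann's theorem [22] with the inequality of [23]. The optimal map is the polar part of a homogeneous operator, and it extends by F2.

### 2.2 Locality conditions

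A *Deutsch-Hayden transformation* for $\psi$ is a homogeneous unitary $V$ with $V|0\rangle=\psi$. The operators in the Deutsch-Hayden picture are $V^\dagger AV$.

In a transformation *with auxiliary fields*, further fields are added to each $\mathcal A(X)$, and $V|0\rangle$ may be any vector that agrees with $\psi$ on the physical fields. This includes the fictitious fields of [6].

The locality requirement of [6, Sec. 1.3] has two parts, one for fields and one for information. We make them precise as follows.

**D1.** $V$ has *range $R$ and error $\delta$* if, for every $X$ and every $A\in\mathcal A(X)$ with $\|A\|\le1$, the operator $V^\dagger AV$ is within norm distance $\delta$ of $\mathcal A(X^R)$. When no error is mentioned, $\delta=0$.

**D2.** A rule $\psi\mapsto V_\psi$ is *locally determined with range $R$* if, for $A\in\mathcal A(X)$, the operator $V_\psi^\dagger AV_\psi$ depends on $\psi$ only through $\rho_{X^R}$.

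A product of gates on disjoint regions of diameter at most $D$ has range $D$. Ranges add under composition.

Correlations are measured by

$$\epsilon(r)=\sup|\langle AB\rangle-\langle A\rangle\langle B\rangle|,\qquad \epsilon_1(r)=\sup\|\rho_{X\cup Y}-\rho_X\otimes\rho_Y\|_1 . \tag{2}$$

The suprema run over regions with $\mathrm{dist}(X,Y)\ge r$, and over $A\in\mathcal A(X)$, $B\in\mathcal A(Y)$ of norm at most 1. We have $\epsilon\le\epsilon_1$, and the two vanish together. The length in (1) is $\xi=\inf\{r:\epsilon(r)=0\}$.

### 2.3 Results

**R1 (necessity).** Suppose $\psi$ has a Deutsch-Hayden transformation of range $R$ and error $\delta\le1/\sqrt2$, with or without auxiliary fields. Then $\epsilon(r)\le2\delta\sqrt{1-\delta^2}$ for all $r>2R$.

**R2 (sufficiency).** For each $N$ and $r$ there is a rule assigning to every $N$-particle state with $\epsilon(r)=0$ a Deutsch-Hayden transformation without auxiliary fields. It satisfies D1, with zero error, and D2, both with range $c\sqrt N\,r$. For $d=1$ the range is $cr$.

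**R3 (optimality).** For $d\ge2$, $N\ge144$ and any $r>0$, there is an $N$-particle state with $\epsilon(r)=0$ for which every Deutsch-Hayden transformation of range $\sqrt N\,r/80$ has error greater than $1/5$. This holds even with auxiliary fields.

**R4 (effective locality).** For every $r>0$, every $N$-particle state has

- (a) a transformation without auxiliary fields, of range $cNr$ and error $cN\sqrt{\epsilon(r)}$;
- (b) a transformation with auxiliary fields, of range $c\sqrt N\,r$ and error $cN^{3/2}\sqrt{\epsilon_1(r)}$.

In (a), whenever the error bound is below 1, the strictly local approximants to the transformed operators also satisfy D2.

R1 and R2 give (1). R1 and R4(a) show that, at fixed $N$, decay of correlations is necessary and sufficient for effective locality.

## 3 Transformation to the Deutsch-Hayden picture

### 3.1 Deutsch-Hayden transformation: fermions in wavepackets

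The simplest case shows why auxiliary fields can be avoided. For a normalized fermionic wavefunction $f$ put

$$a(f)=\sum_i\int d^dx\,f_i^*(x)\,\phi_i(x),\qquad \gamma_f=a(f)+a^\dagger(f),\qquad G_f=\gamma_fP .$$

Then $G_f$ is unitary and $G_f|0\rangle=a^\dagger(f)|0\rangle$. From $\gamma_f^2=1$ and $\{\phi_i(x),\gamma_f\}=f_i(x)$ we find

$$G_f^\dagger\,\phi_i(x)\,G_f=\phi_i(x)-f_i(x)\,\gamma_f . \tag{3}$$

The added term vanishes outside the wavepacket and involves only the mode $f$. The operator $\gamma_f$ alone would reverse the sign of every distant Fermi field. The factor $P$ cancels this sign, which in [6] is avoided by pairing each fermion with a fictitious one.

For orthonormal $f_1,\dots,f_N$, each $G_{f_k}$ commutes with $\gamma_{f_l}$ when $l\ne k$. Hence $V=\prod_kG_{f_k}$ creates their Slater determinant, up to sign, and

$$V^\dagger\phi_i(x)V=\phi_i(x)-\sum_k(f_k)_i(x)\,\gamma_{f_k}. \tag{4}$$

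This settles the question raised in [7]. The general case requires two lemmas.

### 3.2 Division of space

Divide space into half-open cubic *cells* of side $r$, indexed by $\mathbb Z^d$. Two cells are *adjacent* if their indices are at distance 1, and two sets of cells are adjacent if they contain adjacent cells. Disjoint sets that are not adjacent are at least $r$ apart.

**Lemma 1.** *Let $S$ be a set of at most $M$ cells, and let $W=\lceil2\cdot7^{d/2}\sqrt M\,\rceil$. Then $S$ can be partitioned into seams $E_\alpha$, collars $L_{\alpha b}$ and interiors $I_b$ such that:*

1. *the only adjacent pairs of parts have the form $(E_\alpha,L_{\alpha b})$ or $(L_{\alpha b},I_b)$;*
2. *the sets $T_\alpha=E_\alpha\cup\bigcup_bL_{\alpha b}$ and $C_b=I_b\cup\bigcup_\alpha L_{\alpha b}$ have diameter at most $4Wr$;*
3. *the part containing a given cell is determined by the cells of $S$ within $cWr$ of it.*

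*Proof.* We measure distances between indices. For each $z\in W\mathbb Z^d$ consider the shells

$$\{x:\ k-1\le|x-z|\le k+2\},\qquad W\le k<2W .$$

A cell lies in at most four of them, so one of them contains at most $4M/W$ cells of $S$. Let $k_z$ be the smallest such $k$. Give each cell the label $b(x)=\{z:|x-z|\le k_z\}$. Every label is nonempty, so cells with the same label lie in a cube of side less than $4W$.

Let $\partial$ consist of the cells of $S$ adjacent to a cell of $S$ with a different label. Let $T$ consist of $\partial$ and its neighbors in $S$, and let $T_\alpha$ be the connected components of $T$. Define

$$E_\alpha=T_\alpha\cap\partial,\qquad L_{\alpha b}=\{x\in T_\alpha\setminus\partial:\ b(x)=b\},\qquad I_b=\{x\in S\setminus T:\ b(x)=b\},$$

and discard empty parts.

Adjacent cells of $T$ lie in the same component. Adjacent cells of $S\setminus\partial$ have the same label. No cell of $S\setminus T$ is adjacent to $\partial$. These three statements give property 1.

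Each cell of $T$ is within distance 2 of a cell with a different label, and so lies in one of the chosen shells. A ball of radius $W$ meets only shells whose centers are within $3W+1$ of its own, and there are at most $7^d$ of these. It therefore contains at most $7^d\cdot4M/W\le W$ cells of $T$. A path in $T$ from the center of the ball to its boundary would contain $W+1$ such cells. Thus each $T_\alpha$ has diameter less than $W$, which gives property 2.

Finally, $k_z$ depends only on the cells of $S$ within $2W+1$ of $z$. With the diameter bounds this gives property 3. ∎

### 3.3 Resolution of the state into bonds

Suppose an $N$-particle state $\psi$ has no particles outside finitely many disjoint regions $X_v$. Let these be the vertices of a graph with the following properties.

**G1.** Every edge joins a red vertex to a blue vertex, and there is no cycle of length four.

**G2.** Any two disjoint sets of vertices with no edge between them are uncorrelated.

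Let $\mathcal K_v\subset\mathcal F_{X_v}$ be the support of $\rho_{X_v}$, and let $\mathcal B_v$ be the algebra of bounded operators on $\mathcal K_v$. We work in $\bigotimes_v\mathcal K_v$, which contains $\psi$. Write $\mathcal B_U$ for the algebra of a set $U$ of vertices, $n(v)$ for the neighbors of $v$, and $[\mathcal N\psi]$ for the closure of $\mathcal N\psi$. The symbol $\vee$ denotes the generated von Neumann algebra.

**Lemma 2.** *Each $\mathcal B_v$ is a tensor product of factors $\mathcal B_{v,e}$, one for each edge $e$ at $v$. The state is a product, over edges $e=\{v,w\}$, of pure states on $\mathcal B_{v,e}\otimes\mathcal B_{w,e}$. Moreover*

$$\mathcal B_{v,e}=\{x\in\mathcal B_v:\ x\psi\in[\mathcal B_w\psi]\}, \tag{5}$$

*so this algebra depends only on $\rho_{X_v\cup X_w}$.*

*Proof.* We begin with an observation. Suppose $\psi$ restricts to a faithful product state on $\mathcal N_1\otimes\mathcal N_2$, and let $\mathbb E$ be the partial expectation $x_1x_2\mapsto x_1\langle x_2\rangle$. For $y\in\mathcal N_1\otimes\mathcal N_2$, the vector $(y-\mathbb Ey)\psi$ is orthogonal to $[\mathcal N_1\psi]$. By faithfulness,

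$$y\psi\in[\mathcal N_1\psi]\quad\Longleftrightarrow\quad y\in\mathcal N_1 . \tag{6}$$

Let $i,k$ denote red vertices and $j$ blue ones. By G2 the state is a faithful product on $\mathcal B_{\rm red}=\bigotimes_i\mathcal B_i$, and also on $\mathcal B_{\rm blue}=\bigotimes_j\mathcal B_j$.

*Step 1: a second factorization of the blue algebra.* Purify each $\rho_{X_i}$ separately, with full Schmidt rank. The product of these purifications and $\psi$ purify the same state on $\mathcal B_{\rm red}$. By F3 there is therefore a factorization $\mathcal B_{\rm blue}=\bigotimes_i\mathcal M_i$ such that $\psi$ is a product of pure states of full Schmidt rank on the algebras $\mathcal B_i\otimes\mathcal M_i$. In particular $[\mathcal M_i\psi]=[\mathcal B_i\psi]$, and (6) gives

$$\mathcal M_i=\{y\in\mathcal B_{\rm blue}:\ y\psi\in[\mathcal B_i\psi]\}. \tag{7}$$

*Step 2: $\mathcal M_i\subset\mathcal B_{n(i)}$.* Let $Z$ be the set of vertices other than $i$ and its neighbors. The projection onto $[\mathcal B_{n(i)}\psi]$ is the support projection of the state on $\mathcal B_i\otimes\mathcal B_Z$. By G2 that state is a product, and it is faithful on $\mathcal B_i$. Its support projection is thus an even element of $\mathcal B_Z$, and commutes with $\mathcal B_i$. Hence $[\mathcal B_i\psi]\subset[\mathcal B_{n(i)}\psi]$. Now use (7), and apply (6) to the factorization over blue vertices.

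*Step 3: the algebras $\mathcal E_{ij}=\mathcal M_i\cap\mathcal B_j$ generate $\mathcal B_j$.* Fix an edge $\{i,j\}$, and let $e_{\mu\nu}$ be homogeneous matrix units of $\mathcal B_{n(i)\setminus\{j\}}$. By Step 2, a homogeneous $y\in\mathcal M_i$ has a weakly convergent expansion

$$y=\sum_{\mu,\nu}y_{\mu\nu}\,e_{\mu\nu},\qquad y_{\mu\nu}=\sum_\lambda\pm\,e_{\lambda\mu}\,y\,e_{\nu\lambda}\in\mathcal B_j , \tag{8}$$

with signs fixed by the parities.

Consider a red vertex $k\ne i$. If $k$ is not adjacent to $j$, then $\mathcal M_k$ supercommutes with $y_{\mu\nu}$ by Step 2. If $k$ is adjacent to $j$, then $n(k)\cap n(i)=\{j\}$ by G1. In that case $\mathcal M_k$ supercommutes with all the $e_{\mu\nu}$ as well as with $y$, and so again with $y_{\mu\nu}$. By F1, $y_{\mu\nu}\in\mathcal M_i$. We have shown that

$$\mathcal M_i\subset\mathcal E_{ij}\vee\mathcal B_{{\rm blue}\setminus\{j\}} . \tag{9}$$

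Let $\mathbb E_j$ be the partial expectation onto $\mathcal B_j$. By (9) it maps $\mathcal M_i$ into $\mathcal E_{ij}$. Since the $\mathcal M_i$ generate $\mathcal B_{\rm blue}$, (9) and Step 2 also give

$$\mathcal B_{\rm blue}=\Big(\bigvee_{i\in n(j)}\mathcal E_{ij}\Big)\vee\mathcal B_{{\rm blue}\setminus\{j\}} .$$

Applying $\mathbb E_j$ yields $\mathcal B_j=\bigvee_{i\in n(j)}\mathcal E_{ij}$.

*Step 4: each $\mathcal E_{ij}$ is a factor.* The partial expectation onto $\mathcal M_i$, followed by $\mathbb E_j$, is a normal conditional expectation from $\mathcal B_{\rm blue}$ onto $\mathcal E_{ij}$. By a theorem of Tomiyama [24], the range of a normal conditional expectation on a type I factor is a direct sum of type I factors.

The group $e^{itN_F}$ preserves every $\mathcal B_v$ and multiplies $\psi$ by a phase. By (7) it preserves $\mathcal M_i$, and hence $\mathcal E_{ij}$. It permutes the minimal central projections of $\mathcal E_{ij}$ continuously in $t$, so it fixes them. Taking $t=\pi$ shows that they are even. An even central projection of $\mathcal E_{ij}$ commutes with every $\mathcal E_{kj}$, and so with $\mathcal B_j$ by Step 3. It must be trivial.

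*Step 5: the state.* Distinct $\mathcal E_{ij}$ lie in distinct $\mathcal M_i$ or in distinct $\mathcal B_j$, so they supercommute. Together they generate $\mathcal B_{\rm blue}$. By F1,

$$\mathcal B_j=\bigotimes_{i\in n(j)}\mathcal E_{ij},\qquad \mathcal M_i=\bigotimes_{j\in n(i)}\mathcal E_{ij} .$$

The state on $\mathcal B_{\rm blue}$ is a product over $i$ and also a product over $j$. It is therefore a product over edges. Now $\mathcal B_i$ purifies a product state on $\bigotimes_j\mathcal E_{ij}$, so by F3 it splits into one purifying factor for each edge at $i$. This is the asserted form, with $\mathcal B_{j,\{i,j\}}=\mathcal E_{ij}$.

To obtain (5), note that $\mathcal B_{v,e}\psi\subset[\mathcal B_{w,e}\psi]$, since each bond has full Schmidt rank. Conversely, let $x\in\mathcal B_v$, and let $\mathbb E$ be the partial expectation onto $\mathcal B_{v,e}$. No other bond at $v$ touches $w$, so $(x-\mathbb Ex)\psi$ is orthogonal to $[\mathcal B_w\psi]$. If $x\psi\in[\mathcal B_w\psi]$ this vector vanishes, and $x=\mathbb Ex$.

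The condition in (5) says that $\inf_{y\in\mathcal B_w}\langle(x-y)^\dagger(x-y)\rangle=0$, which involves only $\rho_{X_v\cup X_w}$. ∎

### 3.4 Deutsch-Hayden transformation: general states

We now prove R2. Let $\epsilon(r)=0$, and let $S$ be the set of cells that are occupied with nonzero probability. Cells whose indices agree modulo 2 are at least $r$ apart, so their occupations are independent events. If $N+1$ of them were in $S$, there would be a nonzero probability of finding $N+1$ particles. Hence $|S|\le2^dN$.

Apply Lemma 1 with $M=2^dN$. Color the seams and interiors red and the collars blue, and join adjacent parts by edges. The collar $L_{\alpha b}$ has no neighbors other than $E_\alpha$ and $I_b$. Two collars therefore never share two neighbors, and G1 holds. G2 follows from $\epsilon(r)=0$. All regions have diameter at most $D=4Wr\le c\sqrt N\,r$.

For $d=1$ we use instead the cells of $S$ themselves, colored by the parity of the index. The graph is then a union of paths, and $D=r$.

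The transformation consists of two layers of gates.

*First layer.* In each $X_v$ choose disjoint subregions $Y_{v,e}$ of positive volume, one for each edge at $v$. Identify $\mathcal B_{v,e}$, preserving the grading, with the operators on a subspace of $\mathcal F_{Y_{v,e}}$ having at most two particles. There is room to do so, because these states span infinitely many dimensions in each parity that occurs. The bond $e=\{v,w\}$ becomes a homogeneous pure state on $Y_{v,e}\cup Y_{w,e}$. By F2 a gate $G_e$ on that region prepares it from the vacuum.

*Second layer.* The identifications just made give a graded isomorphism from $\mathcal B_v=\bigotimes_e\mathcal B_{v,e}$ onto the operators on a subspace of $\mathcal F_{X_v}$. This subspace is the product of the chosen subspaces with the vacuum of the rest of $X_v$. The isomorphism is implemented by a homogeneous unitary from that subspace onto $\mathcal K_v$. Both spaces have bounded particle number, so F2 extends it to a gate $G_v$ on $X_v$.

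By Lemma 2,

$$V=\prod_vG_v\prod_eG_e \tag{10}$$

maps $|0\rangle$ to $\psi$, up to a phase that we absorb in $V$. The gates of the first layer have diameter at most $2D$, and those of the second at most $D$. So $V$ has range $3D$.

For D2, make each choice above a fixed function of the objects it concerns. By (5), the actions of $G_v$ and $G_e$ on operators then depend only on the nearby regions and the state on them. By Lemma 1, those regions are determined by $S$ within distance $cD$, and membership of a cell in $S$ is read off from the state on that cell. For $A\in\mathcal A(X)$, only gates meeting $X^{D}$ affect $V^\dagger AV$. This proves R2. ∎

### 3.5 Effective locality without auxiliary fields

For R4 it suffices to find a homogeneous $V_0$ of the stated range with $\|V_0|0\rangle-\psi\|\le\delta<1$. The two vectors then have the same parity. An even unitary $U$ acting on their span carries one to the other, with $\|U-1\|\le\delta$. The exact transformation $V=UV_0$ satisfies

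$$\|V^\dagger AV-V_0^\dagger AV_0\|\le2\delta\,\|A\| . \tag{11}$$

Every transformation has error at most 1, so by enlarging $c$ we may assume that the error bounds in R4 are small. Write $\epsilon=\epsilon(r)$.

*Localization.* For a union of cells $X$, let $X^+$ be $X$ together with all adjacent cells. Call a cell $x$ *heavy* if the mean number of particles in $x^+$ exceeds $1/4$, and *light* otherwise. These mean numbers sum to $3^dN$, so the set $S$ of heavy cells has at most $M=4\cdot3^dN$ members.

Enumerate the light cells and collect them in groups, closing a group as soon as its mean numbers sum to more than $1/4$. There are at most $M+1$ groups. For each group $X$, the region $X^+$ has mean particle number at most $1/2$, and so is empty with probability at least $1/2$.

The events "$X$ is occupied" and "all $N$ particles are outside $X^+$" exclude each other, and concern regions at least $r$ apart. By (2), the first has probability at most $2\epsilon$. The probability $\eta$ that some light cell is occupied thus obeys

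$$\eta\le2(M+1)\,\epsilon . \tag{12}$$

Let $Q$ project onto the vectors with all light cells empty, and put $\psi_1=Q\psi/\|Q\psi\|$. Then $\|\psi-\psi_1\|\le\sqrt{2\eta}$. Since $Q$ commutes with $\mathcal A(S)$, the restrictions of $\psi$ and $\psi_1$ to $S$ differ by at most $2\eta$ in trace norm. Between subregions of $S$, each measure in (2) therefore changes by at most $6\eta$.

*Proof of R4(a).* Let $S_1,\dots,S_m$ be the connected components of $S$. There are at most $M$ of them, each of diameter at most $Mr$. Put $\kappa=\epsilon+6\eta\le cN\epsilon$.

Take a Schmidt decomposition of $\psi_1$, with homogeneous vectors, across $S_k$ and $S\setminus S_k$. A set of terms of total weight $p$ defines even projections on the two sides, with covariance $p(1-p)$. So $p(1-p)\le\kappa$. For $\kappa<2/9$ no set has weight in $[1/3,2/3]$. The largest weight must then exceed $2/3$, and hence is at least $1-2\kappa$.

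It follows that the restriction of $\psi$ itself to $S_k$ has an eigenvalue of at least $1-2\kappa-\eta>1/2$. Its eigenvector $\chi_k$ is unique up to phase, and therefore homogeneous.

The projections onto the $\chi_k$ commute with each other and with $Q$. Their product with $Q$ is the projection onto a single vector $\chi$, the product of the $\chi_k$ with the vacuum outside $S$. By the union bound,

$$|\langle\chi|\psi\rangle|^2\ge1-m(2\kappa+\eta)-\eta\ge1-cN^2\epsilon .$$

Let $V_0$ be a product of gates on the $S_k$ that prepare the $\chi_k$, with its phase suitably chosen. It has range $Mr$, and $\|V_0|0\rangle-\psi\|\le cN\sqrt\epsilon$. Both $S_k$ and $\chi_k$ are determined by the state within $cNr$, so $V_0$ satisfies D2. ∎

### 3.6 Effective locality with auxiliary fields

We prove R4(b). Keep $S$, $M$ and $\psi_1$ as above, and now put $\kappa=\epsilon_1(r)+6\eta\le cN\epsilon_1(r)$. In this subsection $\rho_X$ refers to $\psi_1$. Apply Lemma 1 to $S$, and add two auxiliary copies, I and II, of the physical fields, initially in the vacuum.

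Let $\Sigma_\alpha$ be the even gate that exchanges the physical fields with copy I in the seam $E_\alpha$. Let $j_\alpha$ be an even state of the two copies in $E_\alpha$ whose restriction to copy I is $\rho_{E_\alpha}$. Choose it with bounded particle number, as we do for all purifications below.

Compare $\Sigma_\alpha\psi_1$ with $\psi_1\otimes j_\alpha$, after tracing out the physical fields and copy II in $T_\alpha$. The first vector gives $\rho_{E_\alpha\cup(S\setminus T_\alpha)}$ and the second gives $\rho_{E_\alpha}\otimes\rho_{S\setminus T_\alpha}$, with the seam held in copy I in both cases. Since $E_\alpha$ is not adjacent to $S\setminus T_\alpha$, these differ by at most $\kappa$. By F3 there is an even gate $G_\alpha$ on $T_\alpha$, not involving copy I, such that

$$\|G_\alpha\Sigma_\alpha\psi_1-\psi_1\otimes j_\alpha\|\le\sqrt\kappa .$$

The $T_\alpha$ are disjoint, so these errors add. With $G=\prod_\alpha G_\alpha$, $\Phi=\prod_\alpha\Sigma_\alpha\,\psi_1$ and $j=\bigotimes_\alpha j_\alpha$,

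$$\|G\Phi-\psi_1\otimes j\|\le M\sqrt\kappa . \tag{13}$$

In $\Phi$ the physical particles occupy only the sets $C_b$, which are mutually nonadjacent. Their state is within $M\kappa$ of $\bigotimes_b\rho_{C_b}$. Let $G_b$ be a gate on $C_b$ that prepares a purification of $\rho_{C_b}$ by copy I. By F3 there is a gate $U_{\rm I}$ on copy I alone, over all of space, with

$$\Big\|\prod_bG_b|0\rangle-U_{\rm I}\Phi\Big\|\le\sqrt{M\kappa}. \tag{14}$$

Set $V_0=G\prod_bG_b$, which has range at most $8Wr\le c\sqrt N\,r$. Since $U_{\rm I}$ commutes with $G$, (13) and (14) give

$$\|V_0|0\rangle-U_{\rm I}(\psi\otimes j)\|\le\sqrt{M\kappa}+M\sqrt\kappa+\sqrt{2\eta}\le cN^{3/2}\sqrt{\epsilon_1(r)} .$$

The vector $U_{\rm I}(\psi\otimes j)$ agrees with $\psi$ on the physical fields. The argument leading to (11) completes the proof. ∎

## 4 Limits on the locality of the transformation

In this section auxiliary fields are allowed throughout.

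### 4.1 Distant correlations

Let $\mathrm{dist}(X,Y)>2R$, and let $A\in\mathcal A(X)$ and $B\in\mathcal A(Y)$ have norm at most 1. Suppose that $V^\dagger AV$ and $V^\dagger BV$ are within $\delta$ of $\mathcal A(X^R)$ and $\mathcal A(Y^R)$ respectively. The vectors

$$u=\big(V^\dagger A^\dagger V-\langle A^\dagger\rangle\big)|0\rangle,\qquad v=\big(V^\dagger BV-\langle B\rangle\big)|0\rangle$$

have norm at most 1, are orthogonal to the vacuum, and satisfy $\langle u|v\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$.

Let $\Pi$ project onto the vectors with no particles outside $X^R$. Then $s=\|(1-\Pi)u\|\le\delta$. Also $t=\|\Pi v\|\le\delta$, because $\Pi-|0\rangle\langle0|$ annihilates $\mathcal A(Y^R)|0\rangle$. Therefore

$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le t\sqrt{1-s^2}+s\sqrt{1-t^2}. \tag{15}$$

The right side is always at most $2\delta$. For $\delta\le1/\sqrt2$ it is at most $2\delta\sqrt{1-\delta^2}$. This proves R1. ∎

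### 4.2 The factor $\sqrt N$

*The state.* Use units in which $r=2$. In a coordinate plane take the square grid on $[0,4m]^2$, with $m\ge2$. Center a cube of side $1/4$, called a site, at the midpoint of each edge. In each site put one particle of a fixed species, with two orthonormal wavefunctions serving as a qubit. The Pauli operators $\sigma_x,\sigma_z$ of this qubit, extended by zero, are even elements of the algebra of the site.

Let $\psi$ be the equal superposition of all sets of edges having even degree at every vertex. It is the unique state of these qubits fixed by two families of generators: the products of $\sigma_z$ around each vertex, and the products of $\sigma_x$ around each square [20].

There are $32m^2+8m$ sites. Given $N\ge144$, take the largest $m$ for which this number is at most $N$, and put the remaining particles in fixed states at distant, isolated sites. Then $N<40(m+1)^2\le90m^2$, so $m>\sqrt N/10$.

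*Correlations.* The sites of one generator form a set of diameter less than 2. So if $\mathrm{dist}(X,Y)\ge2$, no generator involves both a site met by $X$ and a site met by $Y$. Expectation values reduce to those of the qubits, and it is enough to consider Pauli strings $A$ and $B$ on these two sets of sites.

If both strings commute with all generators, $\psi$ is an eigenvector of both. Otherwise some generator anticommutes with one string and commutes with the other, and $\langle AB\rangle=0=\langle A\rangle\langle B\rangle$. Hence $\epsilon(2)=0$.

*Strings.* Let $\Gamma$ be the boundary of $[0,2m]^2$, and $\Gamma'$ the boundary of $[m-\frac12,3m+\frac12]^2$. The product of $\sigma_x$ over the sites on $\Gamma$ fixes $\psi$, as does the product of $\sigma_z$ over the sites on $\Gamma'$.

Cut both loops along the diagonal $x_1=x_2$. Let $\Gamma_1,\Gamma_1'$ be the sets of sites below it and $\Gamma_2,\Gamma_2'$ those above. Let $A_1,A_2$ be the Deutsch-Hayden transforms of the $\sigma_x$ strings on $\Gamma_1,\Gamma_2$, and $B_1,B_2$ those of the $\sigma_z$ strings on $\Gamma_1',\Gamma_2'$. These operators are even. Since $\Gamma_1$ and $\Gamma_1'$ share exactly one site,

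$$A_1|0\rangle=A_2|0\rangle,\qquad B_1|0\rangle=B_2|0\rangle,\qquad A_1B_1|0\rangle=-B_1A_1|0\rangle , \tag{16}$$

and all these vectors have norm 1.

Suppose $V$ has error $\delta$ and range $R=\sqrt N\,r/80<m/4$. The set $O=\Gamma_1^R\cap\Gamma_2^R$ lies within $R+\frac18$ of the two corners at which $\Gamma$ was cut. These corners are at least $m-\frac12$ from $\Gamma'$, and $2R+\frac14<m-\frac12$. So $O$ is disjoint from $(\Gamma_1')^R$. In the same way $O'=(\Gamma_1')^R\cap(\Gamma_2')^R$ is disjoint from $\Gamma_1^R$.

By D1 and (16), the vector $A_1|0\rangle$ has probability at most $\delta^2$ of a particle outside $\Gamma_1^R$, and likewise outside $\Gamma_2^R$. It is thus within $\sqrt2\,\delta$ of its projection on $\mathcal F_O$. That projection can be written $a|0\rangle$, with $a\in\mathcal A(O)$ even and $\|a\|\le1$. Similarly $B_1|0\rangle$ is within $\sqrt2\,\delta$ of $b|0\rangle$, with $b\in\mathcal A(O')$ even and $\|b\|\le1$.

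The disjointness just noted gives $[a,b]=0$, $\|[A_1,b]\|\le2\delta$ and $\|[B_1,a]\|\le2\delta$. Therefore

$$\|A_1B_1|0\rangle-ba|0\rangle\|\le\|A_1(B_1-b)|0\rangle\|+\|[A_1,b]\|+\|b(A_1-a)|0\rangle\|\le(2+2\sqrt2)\,\delta .$$

The same bound holds for $\|B_1A_1|0\rangle-ab|0\rangle\|$. With (16) this gives $2\le(4+4\sqrt2)\,\delta$, so $\delta>1/5$. This proves R3. ∎

## 5 EPRB experiment

### 5.1 The initial time

The initial state of [6, 8] contains three observers in separated wavepackets, and two spin-1/2 systems in a singlet state whose wavepackets $g_1,g_2$ are centered at one point. Each observer is created by an operator $G_f$ of Section 3.1.

For the singlet, let $a_{pi}$ annihilate system $p$ with spin $i$ in the wavepacket $g_p$. Let $\Pi_0$ project onto the states in which these four modes are empty, and set

$$s^\dagger=\frac{a_{11}^\dagger a_{22}^\dagger-a_{12}^\dagger a_{21}^\dagger}{\sqrt2},\qquad G_{\mathcal S}=\exp\Big[\frac\pi2\big(s^\dagger\Pi_0-\Pi_0s\big)\Big].$$

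Then $G_{\mathcal S}|0\rangle=s^\dagger|0\rangle$. Since $G_{\mathcal S}$ is an even polynomial in the four modes, it commutes with all modes orthogonal to them, and

$$G_{\mathcal S}^\dagger\,\phi_{[p]i}(x)\,G_{\mathcal S}=\phi_{[p]i}(x)+g_p(x)\big(G_{\mathcal S}^\dagger a_{pi}G_{\mathcal S}-a_{pi}\big). \tag{17}$$

Equations (4) and (17) are effectively local in the sense of [6] and contain no fictitious fields. Expectation values are unchanged, so the measurement calculations of [6, 8] apply as they stand.

### 5.2 Later times

Now consider a time during the free flight of the two systems. Let $X$ and $Y$ be regions more than $2R$ apart, containing systems 1 and 2 with probabilities $p_1$ and $p_2$. Let $a$ annihilate system 1 with spin up in the normalized restriction of its wavepacket to $X$. Let $b$ annihilate system 2 with spin down in the corresponding mode in $Y$. Then

$$\langle a^\dagger a\rangle=\frac{p_1}2,\qquad\langle b^\dagger b\rangle=\frac{p_2}2,\qquad\langle a^\dagger a\,b^\dagger b\rangle=\frac{p_1p_2}2 .$$

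The unitaries $A=2a^\dagger a-1$ and $B=2b^\dagger b-1$ therefore have covariance $p_1p_2$. This tends to 1 in the massive narrow-wavepacket limit of [6]. By R1, in that limit **every Deutsch-Hayden transformation whose range is less than half the separation has error at least $1/\sqrt2$**, whatever auxiliary fields are used.

The failure shows up in the fields themselves. Suppose $V^\dagger aV$ and $V^\dagger bV$ are within $\delta'\le1$ of $\mathcal A(X^R)$ and $\mathcal A(Y^R)$. Then the transforms of $A$ and $B$ are within $2(2\delta'+\delta'^2)\le6\delta'$ of those algebras, and (15) gives $\delta'\ge p_1p_2/12$.

One might try to escape by regarding auxiliary fields as having no position, or by choosing another standard state. Condition D2 blocks both routes for any rule that covers the singlet and the spin-zero-projection triplet together. With wavepackets confined to $X$ and $Y$, these two states agree on $X^R$ and on $Y^R$. D2 would assign them the same operators in $X$ and in $Y$, and hence the same correlations. But their transverse spin correlations have opposite signs.

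## 6 Summary and discussion

An $N$-particle state has a local Deutsch-Hayden transformation to the vacuum precisely when its correlations have short range. If they vanish beyond $r$, a transformation of range $O(\sqrt N\,r)$ can be built from the physical fields alone and from locally available information. In two or more dimensions no better dependence on $N$ is possible.

The connection between locality and initial conditions contemplated in [6] is therefore real. A separated singlet can be described by Deutsch-Hayden operators that evolved locally from an earlier time, when the particles were together. It cannot be encoded locally in a vacuum representation set up after they have parted. Section 4.2 shows that absence of distant correlations does not remove every obstruction, since topological order forces a range much larger than the correlation length. R2 shows that no obstruction can be worse than this one by more than a constant factor.

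The results have limits. The rule in R2 is locally determined, but we have not shown that it can be made continuous in the state. When correlations are small rather than zero, the optimal range $\sqrt N\,r$ has been reached only with auxiliary fields, whose state may depend on $\psi$, and D2 has not been established in that case. Without auxiliary fields our range is then of order $Nr$, and we do not know whether it can be reduced. Finally, the constructions use a bounded particle number and a vacuum that factorizes over space. A relativistic theory has neither, and would need a different argument.

## References

[1] H. Everett III, "'Relative state' formulation of quantum mechanics," *Rev. Mod. Phys.* **29**, 454–462 (1957).

[2] D. Deutsch and P. Hayden, "Information flow in entangled quantum systems," *Proc. R. Soc. Lond. A* **456**, 1759–1774 (2000).

[3] S. Kuypers, "Restoring locality: The Heisenberg picture as a separable description of quantum theory," arXiv:2601.06522.

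[4] M. Waegell, "Local many worlds in spacetime: Deutsch-Hayden descriptors and local wavefunctions," arXiv:2609.33453.

[5] M. A. Rubin, "Locality in the Everett interpretation of quantum field theory," *Found. Phys.* **32**, 1495–1523 (2002).

[6] M. A. Rubin, "Observers and locality in Everett quantum field theory," *Found. Phys.* **41**, 1236–1262 (2011); arXiv:0909.2673.

[7] M. A. Rubin, "How can quantum field operators encode entanglement?," arXiv:2207.09020.

[8] M. A. Rubin, "Bell inequality violation with locality in nonperturbative Everett quantum field theory," arXiv:2612.45892.

[9] S. Bravyi, M. B. Hastings and F. Verstraete, "Lieb-Robinson bounds and the generation of correlations and topological quantum order," *Phys. Rev. Lett.* **97**, 050401 (2006).

[10] S. Bravyi and M. Vyalyi, "Commutative version of the local Hamiltonian problem and common eigenspace problem," *Quantum Inf. Comput.* **5**, 187–215 (2005).

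[11] M. B. Hastings, "Trivial low energy states for commuting Hamiltonians, and the quantum PCP conjecture," arXiv:1201.3387.

[12] D. Gross, V. Nesme, H. Vogts and R. F. Werner, "Index theory of one dimensional quantum walks and cellular automata," *Commun. Math. Phys.* **310**, 419–454 (2012).

[13] R. Lorenz and J. Barrett, "Causal and compositional structure of unitary transformations," arXiv:2001.07774.

[14] Y. Zou, K. Siva, T. Soejima, R. S. K. Mong and M. P. Zaletel, "Universal tripartite entanglement in one-dimensional many-body systems," arXiv:2011.11864.

[15] L. Guth, "Volumes of balls in Riemannian manifolds and Uryson width," *J. Topol. Anal.* **9**, 195–219 (2017).

[16] P. Papasoglu, "Uryson width and volume," *Geom. Funct. Anal.* **30**, 574–587 (2020).

[17] F. G. S. L. Brandão and M. J. Kastoryano, "Finite correlation length implies efficient preparation of quantum thermal states," arXiv:1609.07877.

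[18] H.-S. Kim, I. H. Kim and D. Ranard, "Learning state preparation circuits for quantum phases of matter," arXiv:2410.23544.

[19] Z. Landau and Y. Liu, "Learning quantum states prepared by shallow circuits in polynomial time," arXiv:2410.23618.

[20] A. Yu. Kitaev, "Fault-tolerant quantum computation by anyons," *Ann. Phys.* **303**, 2–30 (2003).

[21] D. Aharonov and Y. Touati, "Quantum circuit depth lower bounds for homological codes," arXiv:1810.03912.

[22] A. Uhlmann, "The 'transition probability' in the state space of a \*-algebra," *Rep. Math. Phys.* **9**, 273–279 (1976).

[23] C. A. Fuchs and J. van de Graaf, "Cryptographic distinguishability measures for quantum-mechanical states," *IEEE Trans. Inf. Theory* **45**, 1216–1227 (1999).

[24] J. Tomiyama, "On the projection of norm one in W\*-algebras, III," *Tôhoku Math. J.* **11**, 125–129 (1959).
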